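\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\gen{gen}
\DeclareMathOperator\rk{rk}
\newcommand\Fq{\mathbf F_q}
\newcommand\NN{\mathbf N}
\newcommand\ZZ{\mathbf Z}
\newcommand\PP{\mathbf P}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cX{\mathcal X}

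\title[Two-Sided Profiles]{Enumeration of Subspaces by Two-Sided Profile and Skew Hall--Littlewood Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a linear operator $T$ on a finite vector space, we count the subspaces $W$ for which the dimensions of all sums $W+TW+\dots+T^jW$ and all intersections $W\cap T^{-1}W\cap\dots\cap T^{-j}W$ are prescribed simultaneously. The answer involves a skew Hall--Littlewood function, and refines the known formulas for anti-invariant subspaces and for subspace profiles. We also count the restrictions of a partially defined linear map by similarity class, which solves a problem of Ram, and the subpencils of an arbitrary matrix pencil by Kronecker form.
\end{abstract}
\maketitle

\section{Introduction}
Fix a prime power $q$, and let $T$ be a linear operator on $V=\Fq^n$. Every subspace $W\subset V$ sits in a chain $\cdots\subset W_{-1}\subset W_0=W\subset W_1\subset\cdots$, where for $j\geq0$,
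\[
W_j=W+TW+\dots+T^jW,\qquad W_{-j}=W\cap T^{-1}W\cap\dots\cap T^{-j}W.
\]
\begin{definition}
The \emph{two-sided profile} of $W$ is the pair $(\lambda,\mu)$ given by
\[
\lambda_j=\dim W_{1-j}/W_{-j},\qquad \mu_j=\dim W_j/W_{j-1}\qquad(j\geq1).
\]
We write $\tau^T_m(\lambda,\mu)$ for the number of $m$-dimensional subspaces with two-sided profile $(\lambda,\mu)$.
\end{definition}
The map $W_j/W_{j-1}\to W_{j+1}/W_j$ induced by $T$ is injective for $j\leq0$ and surjective for $j\geq0$. So $\lambda$ and $\mu$ are partitions, and $\lambda_1=\mu_1$.

Our notation for symmetric functions is that of Macdonald \cite{Mac}. In particular, $\langle\,,\rangle$ is the Hall scalar product, $\omega$ is the usual involution, and $h_j=0$ for $j<0$. The Hall--Littlewood functions $P_\rho$, $Q_\rho$ and $P_{\rho/\kappa}$ are always taken with parameter $q$. Put
\[
(q;q)_k=\prod_{i=1}^k(1-q^i),\qquad \epsilon_\mu=\prod_{j\geq2}(-1)^{\mu_j}q^{\binom{\mu_j}2}.
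\]
Following Ram \cite{R1}, let $F_T$ be the symmetric function in which the coefficient of $x^\beta$ is the number of flags of $T$-invariant subspaces with successive quotients of dimensions $\beta_1,\beta_2,\dotsc$.

\begin{theorem*}
Let $\lambda,\mu$ be partitions with $\lambda_1=\mu_1=r$. Put $N=\ell(\lambda)+1$ and
\begin{equation}\label{eq:shape}
\kappa_i=N-\lambda'_{r+1-i},\qquad \rho_i=N+\mu'_i\qquad(1\leq i\leq r).
\end{equation}
For every $T\in M_n(\Fq)$ and every $m$,
\begin{equation}\label{eq:main}
\tau^T_m(\lambda,\mu)=\frac{(-1)^rq^{\binom r2}\epsilon_\lambda\epsilon_\mu}{\prod_{j\geq1}(q;q)_{\lambda_j-\lambda_{j+1}}}\,
\bigl\langle F_T,\;h_{m-|\lambda|}\,h_{n-m-|\mu|}\;\omega P_{\rho/\kappa}\bigr\rangle .
\end{equation}
\end{theorem*}
The skew diagram $\rho/\kappa$ is obtained by giving $\lambda'$ a half turn and attaching it to the left of $\mu'$. The function $F_T$ is an explicit product of modified Hall--Littlewood functions determined by the similarity class of $T$ \cite[Section~2]{R1}. Thus \eqref{eq:main} can be evaluated for any operator.

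A subspace is \emph{anti-invariant}, in the sense of Barr\'ia and Halmos \cite{BH}, if $\dim W_1=2\dim W$, that is, if $\lambda=(\dim W)$. Sourour \cite{So} and Kn\"uppel and Nielsen \cite{KN} determined when such subspaces and their $k$-fold analogues exist. Prasad and Ram \cite{PR} showed that the number of $\ell$-dimensional anti-invariant subspaces is
\begin{equation}\label{eq:PR}
q^{\binom\ell2}\sum_{j=0}^\ell(-1)^j(X_j-X_{j-1}){n-\ell-j\brack n-2\ell}_q q^{\binom{\ell-j+1}2},
\end{equation}
where $X_j$ counts the $j$-dimensional invariant subspaces. Bender, Coley, Robbins and Rumsey \cite{BCRR} had asked more generally for the number of subspaces with a given one-sided profile $\nu=(m,\mu_1,\mu_2,\dotsc)$. Ram \cite{R1} proved that this number is
\begin{equation}\label{eq:Ram}
\epsilon_\nu\,\langle F_T,\,h_{n-|\nu|}\,\omega P_{\nu'}\rangle .
\end{equation}
The distribution of $\lambda$ alone follows by duality. These results describe the two marginals of the distribution found in the main theorem. For example, if $n=8$ and $T$ has irreducible characteristic polynomial, then
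\[
\tau^T_4\bigl((2,2),(2,2)\bigr)=q^6\,\frac{q^8-1}{q^2-1},\qquad
\tau^T_4\bigl((2,1,1),(2,2)\bigr)=q^4\,\frac{q^8-1}{q-1},
\]
and \eqref{eq:Ram} with $\nu=(4,2,2)$ gives the sum of these numbers. Our proof does not use \eqref{eq:Ram}.

The method also applies when $T$ is only a \emph{partial map} $W\to V$, defined on a subspace $W\subset V$. Put $W^0=V$, $W^1=W$ and $W^{j+1}=\{w\in W^j\mid Tw\in W^j\}$ for $j\geq 1$. The numbers $\lambda_j=\dim W^{j-1}/W^j$ form a partition, the \emph{defect dimensions} of $T$. The restriction $T_0$ of $T$ to $\bigcap_jW^j$ is the \emph{operator part} of $T$. Together these classify partial maps up to similarity \cite[Thm.~III.1.4]{GKS}. Ram \cite[Problem~2.7]{R2} asked for the number of subspaces of $W$ on which $T$ has prescribed invariants. He solved the case $W=V$, and noted that the problem appeared to be open even when both operator parts are absent.

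For $\gamma\in\NN^r$ and a partition $\rho$ with at most $r$ parts, let
\begin{equation}\label{eq:c}
c^\rho_\gamma=[z^\gamma]\;P_\rho(z_1,\dotsc,z_r)\prod_{i<j}\frac{1-z_j/z_i}{1-qz_j/z_i},
\end{equation}
where each factor is expanded in powers of $z_j/z_i$. For operators $T_0$ and $S$, let $F_{T_0/S}=\sum_YF_{T_0|Y}$, summed over the $T_0$-invariant subspaces $Y$ for which the operator induced on the quotient is similar to $S$.

\begin{theorem}\label{thm:partial}
Let $T:W\to V$ have defect dimensions $\lambda$ and operator part $T_0$. Let $\mu$ be a partition with $k=\mu_1-\lambda_1\geq0$, and let $S$ be an operator on a space of dimension $n-|\mu|$. The number of subspaces $U\subset W$ such that $T|_U:U\to V$ has defect dimensions $\mu$ and operator part similar to $S$ is
\begin{equation}\label{eq:partial}
\frac{\epsilon_\mu}{\epsilon_\lambda}\sum_\alpha\frac{\langle F_{T_0/S},\,\omega P_\alpha\rangle}{(q;q)_{k-\ell(\alpha)}}\;c^{\mu'}_{(\alpha,\lambda')}.
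\end{equation}
Here $\alpha$ runs over the partitions of $|\mu|-|\lambda|$ with at most $k$ parts, padded with zeros to length $k$, and $(\alpha,\lambda')$ denotes concatenation.
\end{theorem}
When both operator parts are absent, \eqref{eq:partial} has the single term
\[
\frac{\epsilon_\mu}{\epsilon_\lambda\,(q;q)_k}\;c^{\mu'}_{(0^k,\lambda')}.
\]

Both theorems concern subpencils of special matrix pencils. Theorem~\ref{thm:pencils} removes all restrictions: for any pencil, it counts the subpencils with a given Kronecker form whose quotient also has a given Kronecker form. These are the Hall numbers of the Kronecker quiver. Hubery \cite{Hu} proved that they are given by polynomials, and Sz\'ant\'o \cite{Sz1} computed the basic products. In this generality our formula is a finite multiple sum of nonnegative terms, not a single scalar product.

We work in the Hall algebra of the projective line, whose defining relations are due to Kapranov \cite{Ka} and Baumann and Kassel \cite{BK}. It is a known principle that torsion sheaves act on vector bundles through multiplication by symmetric functions; see \cite{Ka,SV}. Theorem~\ref{thm:kernel} is an explicit form of this principle. Some of the numbers in that theorem, for quotients of the form $\Fq(x)^{\oplus k}$ at one closed point $x$, were computed by Alvarenga and Mo\c co \cite{AM}. The use of bundles on the projective line to encode Krylov dimensions goes back to Martin and Hermann \cite{MH}.

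\subsection*{A road map}
The main theorem is proved in three steps. Section~\ref{sec:bundles} turns subspaces into surjections from a vector bundle onto a torsion sheaf. Section~\ref{sec:straight} shows that random extensions of line bundles obey the straightening law of Hall--Littlewood polynomials. Section~\ref{sec:kernel} identifies the kernel of a random surjection with such an extension, and completes the proof.

Partial maps are treated in Section~\ref{sec:partial} and pencils in Section~\ref{sec:pencils}. In Section~\ref{sec:triang} we determine which two-sided profiles occur for a triangulable operator, and relate the diagonal case to Touchard's polynomials.

\section{From Subspaces to Vector Bundles}\label{sec:bundles}
All sheaves are coherent sheaves on $\PP^1$ over $\Fq$. Each is the direct sum of a vector bundle and a torsion sheaf. Put $\cL_a=\cO(-a)$. Every bundle of rank $r$ is isomorphic to
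\[
\cE_\kappa=\cL_{\kappa_1}\oplus\dots\oplus\cL_{\kappa_r}
\]
for a unique weakly decreasing $\kappa\in\ZZ^r$. If the distinct entries of $\kappa$ have multiplicities $n_1,n_2,\dotsc$, then automorphisms of $\cE_\kappa$ are block triangular with diagonal blocks in $GL_{n_a}(\Fq)$. Since $|GL_k(\Fq)|=(-1)^kq^{\binom k2}(q;q)_k$, we get
\begin{equation}\label{eq:aut}
|\Aut\cE_\kappa|=(-1)^rq^{\binom r2+\sum_{i<j}(\kappa_i-\kappa_j)}\prod_a(q;q)_{n_a}.
\end{equation}

For a torsion sheaf $\cT$, let $s_\cT(\cE,\cK)$ be the number of surjections $\cE\to\cT$ with kernel isomorphic to $\cK$. It is unchanged when $\cE$ and $\cK$ are twisted by the same line bundle. An operator $T$ makes $V$ an $\Fq[t]$-module, and so defines a torsion sheaf of degree $n$ supported on the affine line. Its subsheaves are the $T$-invariant subspaces.

\begin{lemma}\label{lem:bij}
Let $\cT$ be the sheaf of $T$. If $\lambda_1=\mu_1$ and $|\lambda|+|\mu|=n$, then, with $\kappa$ and $\rho$ as in \eqref{eq:shape},
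\[
\tau^T_{|\lambda|}(\lambda,\mu)=s_\cT(\cE_\kappa,\cE_\rho)/|\Aut\cE_\kappa|.
\]
\end{lemma}
\begin{proof}
Twisting by $\cO(N-1)$ turns $\cE_\kappa$ and $\cE_\rho$ into
\[
\cE=\bigoplus_{i=1}^r\cO(\lambda'_i-1),\qquad \cK=\bigoplus_{i=1}^r\cO(-\mu'_i-1).
\]
Identify $\Gamma_j=H^0(\cE(j))$ with the space of tuples $(\varphi_i)\in\Fq[t]^r$ such that $\deg\varphi_i<\lambda'_i+j$. A map $f:\cE\to\cT$ is a tuple $(v_i)\in V^r$, and it sends $(\varphi_i)$ to $\sum_i\varphi_i(T)v_i$.

Suppose that $f$ is surjective and is injective on $\Gamma_1$. Put $W=f(\Gamma_0)$. We claim that
\begin{equation}\label{eq:chain}
W_j=f(\Gamma_j)\qquad\text{for all }j\in\ZZ.
\end{equation}
For $j\geq0$ this follows from $\Gamma_{j+1}=\Gamma_j+t\Gamma_j$. For $j\leq0$ we have $\Gamma_{j-1}=\{\varphi\in\Gamma_j\mid t\varphi\in\Gamma_j\}$ and $t\Gamma_j\subset\Gamma_1$. So injectivity on $\Gamma_1$ carries \eqref{eq:chain} from $j$ to $j-1$.

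By \eqref{eq:chain}, $W$ has dimension $|\lambda|$ and the first component of its two-sided profile is $\lambda$. Write $\ker f=\bigoplus_i\cO(-b_i-1)$. Injectivity on $\Gamma_1$ means that every $b_i\geq1$. For $j\geq0$ we have $H^1(\cE(j))=0$, whence
\[
\dim V/W_j=\dim H^1\bigl((\ker f)(j)\bigr)=\sum_i\max(b_i-j,0).
\]
So the second component is $\mu$ if and only if $\ker f\cong\cK$. As $H^0(\cK(1))=0$, every surjection with kernel isomorphic to $\cK$ is injective on $\Gamma_1$, and therefore gives a subspace of the required kind.

Conversely, let $W$ be such a subspace. Then $W_j=0$ for $j\ll0$ and $W_j=V$ for $j\gg0$. We construct a Brunovsk\'y basis \cite{Br}. Choose a basis of the lowest nonzero $W_j/W_{j-1}$, map it by $T$ into the next quotient, extend it to a basis there, and continue up to $W_1/W_0$. This produces $v_i\in W_{1-\lambda'_i}$ such that the vectors $T^av_i$ with $0\leq a\leq\lambda'_i$ form a basis of $W_1$, and those with $a<\lambda'_i$ form a basis of $W$. The corresponding $f$ is surjective, is injective on $\Gamma_1$, and gives $W$.

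Finally, suppose that $f$ and $f'=(v'_i)$ give the same $W$. By \eqref{eq:chain}, $v'_i$ is the image under $f$ of a unique element of $\Gamma_{1-\lambda'_i}=\Hom(\cO(\lambda'_i-1),\cE)$. So $f'=f\theta$ for a unique endomorphism $\theta$ of $\cE$. Exchanging $f$ and $f'$ shows that $\theta$ is invertible. Hence each $W$ arises from exactly $|\Aut\cE|$ surjections.
\end{proof}

\section{Random Extensions and Straightening}\label{sec:straight}
For sheaves $L,M,N$, let $g^M_{N,L}$ be the number of subobjects of $M$ isomorphic to $L$ with quotient isomorphic to $N$. Let $\pi^M_{N,L}$ be the probability that a uniformly random element of $\Ext^1(N,L)$ has middle term isomorphic to $M$. Riedtmann's formula states that
\begin{equation}\label{eq:riedtmann}
g^M_{N,L}=\frac{|\Aut M|}{|\Aut N|\,|\Aut L|}\cdot\frac{|\Ext^1(N,L)|}{|\Hom(N,L)|}\;\pi^M_{N,L}.
\end{equation}
On rational linear combinations of isomorphism classes, define
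\[
N*L=\sum_M\pi^M_{N,L}\,M.
\]
By \eqref{eq:riedtmann}, this is the Hall product with its basis rescaled and twisted by the Euler form, so it is associative; see \cite[Lecture~1]{Sch}. If $\Ext^1(N,L)=0$, then $N*L=N\oplus L$. In particular, $\cL_{\kappa_1}*\dots*\cL_{\kappa_r}=\cE_\kappa$ when $\kappa$ is weakly decreasing.

A family $(y_\gamma)_{\gamma\in\NN^r}$ in a rational vector space will be said to \emph{straighten} if
\begin{equation}\label{eq:S}
y_{(a,b+1)}+y_{(b,a+1)}=q\,\bigl(y_{(a+1,b)}+y_{(b+1,a)}\bigr)\qquad(a,b\geq0).
\end{equation}
Here the displayed entries occupy any two adjacent positions, and the other entries are fixed. Put $\eta(\gamma)=\sum_i(i-1)\gamma_i$.

\begin{lemma}\label{lem:straight}
If $(y_\gamma)$ straightens, then $y_\gamma=\sum_\rho c^\rho_\gamma\,y_\rho$, summed over the partitions $\rho$ with at most $r$ parts.
\end{lemma}
\begin{proof}
For $a=b$, relation \eqref{eq:S} reads $y_{(a,a+1)}=qy_{(a+1,a)}$. For $a<b$, it expresses $y_{(a,b+1)}$ through terms with smaller $\eta$. So a family that straightens is determined by its values at partitions. It therefore suffices to show that $\gamma\mapsto c^\rho_\gamma$ straightens, and that $c^\rho_\gamma=\delta_{\rho\gamma}$ when $\gamma$ is a partition.

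The series in \eqref{eq:c} becomes antisymmetric in $z_i,z_{i+1}$ when multiplied by $z_i-qz_{i+1}$. Taking the coefficient of $z_i^{a+1}z_{i+1}^{b+1}$ gives \eqref{eq:S}. If $\gamma$ is a partition, then by \cite[III, (2.15) and (4.4)]{Mac},
\[
Q_\gamma(x)=[z^\gamma]\sum_\rho P_\rho(z)Q_\rho(x)\prod_{i<j}\frac{1-z_j/z_i}{1-qz_j/z_i}=\sum_\rho c^\rho_\gamma\,Q_\rho(x),
\]
which gives the second assertion.
\end{proof}

For $\gamma\in\NN^r$, define
\[
u_\gamma=q^{\eta(\gamma)}\,\cL_{\gamma_1}*\dots*\cL_{\gamma_r},\qquad
R_\gamma=\sum_{w\in S_r}w\Bigl(x^\gamma\prod_{i<j}\frac{x_i-qx_j}{x_i-x_j}\Bigr).
\]
When $\kappa$ is a partition, \cite[III, \S\S1--2]{Mac} gives
\begin{equation}\label{eq:RQ}
R_\kappa=(1-q)^{-r}(q;q)_{r-\ell(\kappa)}\,Q_\kappa(x_1,\dotsc,x_r).
\end{equation}
The straightening of $(R_\gamma)$ below is classical, and that of $(u_\gamma)$ is the relation among line bundles in \cite{Ka,BK}. We include proofs in our normalization.

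\begin{proposition}\label{prop:straight}
The families $(R_\gamma)$ and $(u_\gamma)$ straighten. Consequently, the linear map $\chi$ defined by $\chi(\cE_\rho)=q^{-\eta(\rho)}R_\rho$ satisfies $\chi(u_\gamma)=R_\gamma$ for all $\gamma\in\NN^r$. Moreover, for weakly decreasing sequences $\alpha,\beta,\rho$ of nonnegative integers,
\begin{equation}\label{eq:bundles}
\pi^{\cE_\rho}_{\cE_\alpha,\cE_\beta}=q^{\eta(\rho)-\eta((\alpha,\beta))}\,c^\rho_{(\alpha,\beta)}.
\end{equation}
\end{proposition}
\begin{proof}
The product of $(x_i^ax_{i+1}^b+x_i^bx_{i+1}^a)(x_{i+1}-qx_i)$ with the rational factor in $R_\gamma$ is antisymmetric in $x_i,x_{i+1}$. Its symmetrization therefore vanishes, which is \eqref{eq:S} for $R$.

For $u$, we may assume by symmetry that $a\leq b$. Put $k=a$, $l=b+1$ and $d=l-k\geq1$. By associativity, it is enough to prove that
\begin{equation}\label{eq:rank2}
\cL_k*\cL_l-\cL_{k+1}*\cL_{l-1}=q^{1-d}\bigl(\cL_l*\cL_k-\cL_{l-1}*\cL_{k+1}\bigr).
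\end{equation}
For $d=1$ all four extensions split, and both sides vanish. Let $d\geq2$, and put $M_j=\cL_{k+j}\oplus\cL_{l-j}$. The space $\Ext^1(\cL_k,\cL_l)$ has dimension $d-1$. A nonsplit extension has middle term $M_j$ with $1\leq j\leq d/2$, and $\cL_l$ is embedded in it by a pair of coprime binary forms of degrees $d-j$ and $j$. There are $(q-1)(q^2-1)q^{d-1}$ such pairs, so $g^{M_j}_{\cL_k,\cL_l}=(q^2-1)q^{d-1}$. By \eqref{eq:aut} and \eqref{eq:riedtmann},
\[
\pi^{M_j}_{\cL_k,\cL_l}=
\begin{cases}
q^{1-d}&j=0,\\
(q^2-1)q^{2j-d-1}&0<j<d/2,\\
1-q^{-1}&j=d/2.
\end{cases}
\]
Replacing $(k,l)$ by $(k+1,l-1)$ leaves the probability of $M_j$ unchanged for $j\geq2$, and increases that of $M_1$ by $q^{1-d}$. So the left side of \eqref{eq:rank2} is $q^{1-d}(M_0-M_1)$, as is the right side.

The remaining assertions follow from Lemma~\ref{lem:straight}, since $u_\rho=q^{\eta(\rho)}\cE_\rho$ for a partition $\rho$.
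\end{proof}

\section{The Kernel of a Random Surjection}\label{sec:kernel}
For any torsion sheaf $\cT$, define $F_\cT$ by counting flags of subsheaves according to the degrees of their successive quotients. This function is symmetric because the Hall algebra of finite modules over a discrete valuation ring is commutative \cite[II]{Mac}. Cutting a flag in two gives
\begin{equation}\label{eq:coprod}
F_\cT(x,y)=\sum_{\cS\subset\cT}F_\cS(x)\,F_{\cT/\cS}(y).
\end{equation}
Let $G_\cT$ be the image of $F_\cT$ under the algebra map $p_k\mapsto(q^k-1)p_k$. Then $G_\cT$ also satisfies \eqref{eq:coprod}. Let $\gen(\cT)$ be the number of surjections from a line bundle onto $\cT$. It does not depend on the line bundle.

\begin{lemma}\label{lem:gen}
The coefficient $[x^\beta]G_\cT$ is the sum of $\prod_i\gen(\cT_i/\cT_{i-1})$ over all flags $0=\cT_0\subset\dots\subset\cT_r=\cT$ with $\deg\cT_i/\cT_{i-1}=\beta_i$.
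\end{lemma}
\begin{proof}
By \eqref{eq:coprod} it suffices to treat one variable. Since $q^k=(q^k-1)+1$, Eq.~\eqref{eq:coprod} gives
\[
q^{\deg\cT}=F_\cT(q)=\sum_{\cS\subset\cT}G_\cS(1)F_{\cT/\cS}(1)=\sum_{\cS\subset\cT}G_\cS(1).
\]
Sorting the maps $\cO\to\cT$ by image gives $q^{\deg\cT}=\sum_{\cS\subset\cT}\gen(\cS)$. By induction, $G_\cT(1)=\gen(\cT)$.
\end{proof}

\begin{proposition}\label{prop:kernel}
For every torsion sheaf $\cT$ and every weakly decreasing $\kappa\in\NN^r$,
\begin{equation}\label{eq:kernelsum}
\sum_{f:\cE_\kappa\twoheadrightarrow\cT}\ker f=q^{-\eta(\kappa)}\sum_{\beta\in\NN^r}\bigl([x^\beta]G_\cT\bigr)\,u_{\kappa+\beta}.
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Write $\cE_\kappa=\cN\oplus\cL$ with $\cL=\cL_{\kappa_r}$. Since $\kappa_r$ is the least entry, $\Ext^1(\cN,\cL)=0$.

A surjection $f=(f_\cN,f_\cL)$ can be chosen in four stages: a subsheaf $\cS\subset\cT$, a surjection $f_\cL:\cL\to\cS$, a surjection $\bar f:\cN\to\cT/\cS$, and a lift $f_\cN$ of $\bar f$ to $\cT$. Lifts exist because $\Ext^1(\cN,\cS)=0$. They form a coset of $\Hom(\cN,\cS)$, which has $q^{(r-1)\deg\cS}$ elements.

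Fix the first three choices. Put $\cL'=\ker f_\cL\cong\cL_{\kappa_r+\deg\cS}$ and $\cN'=\ker\bar f$. Then $\ker f$ is the extension of $\cN'$ by $\cL'$ obtained by pulling back $0\to\cL'\to\cL\to\cS\to0$ along $-f_\cN|_{\cN'}$. Adding $h\in\Hom(\cN,\cS)$ to $f_\cN$ changes the class of this extension by the image of $-h$ under
\[
\Hom(\cN,\cS)\longrightarrow\Ext^1(\cN,\cL')\longrightarrow\Ext^1(\cN',\cL').
\]
The first map is onto because $\Ext^1(\cN,\cL)=0$. The second is onto because $\Ext^2$ vanishes on a curve. So the class is uniformly distributed as the lift varies, and
\[
\sum_f\ker f=\sum_{\cS\subset\cT}\gen(\cS)\,q^{(r-1)\deg\cS}\Bigl(\sum_{\bar f}\ker\bar f\Bigr)*\cL_{\kappa_r+\deg\cS}.
\]
Now apply the induction hypothesis to $\cT/\cS$, and use Lemma~\ref{lem:gen} and the symmetry of $G_\cT$.
\end{proof}

\begin{theorem}\label{thm:kernel}
For weakly decreasing $\kappa,\rho\in\NN^r$ and any torsion sheaf $\cT$,
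\begin{align}
s_\cT(\cE_\kappa,\cE_\rho)&=q^{\eta(\rho)-\eta(\kappa)}\,[R_\rho]\,\bigl(G_\cT(x_1,\dotsc,x_r)R_\kappa\bigr)\label{eq:kernel1}\\
&=(-1)^{\deg\cT}q^{\eta(\rho)-\eta(\kappa)}\,\frac{(q;q)_{r-\ell(\kappa)}}{(q;q)_{r-\ell(\rho)}}\,\langle F_\cT,\,\omega P_{\rho/\kappa}\rangle.\label{eq:kernel2}
\end{align}
Here $[R_\rho]$ takes a coefficient in the basis of those $R_\gamma$ with $\gamma$ weakly decreasing.
\end{theorem}
\begin{proof}
Apply $\chi$ to \eqref{eq:kernelsum}. The left side becomes $\sum_\rho s_\cT(\cE_\kappa,\cE_\rho)q^{-\eta(\rho)}R_\rho$. A symmetric polynomial commutes with symmetrization, so by Proposition~\ref{prop:straight} the right side becomes $q^{-\eta(\kappa)}G_\cT R_\kappa$. This proves \eqref{eq:kernel1}.

Let $\langle\,,\rangle_q$ be the scalar product in which the $P_\rho$ and $Q_\rho$ are dual bases. By \cite[III, \S\S4--5]{Mac}, the coefficient of $Q_\rho$ in $G_\cT Q_\kappa$ is $\langle G_\cT,P_{\rho/\kappa}\rangle_q$, and
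\[
\langle p_\nu,\cdot\,\rangle_q=\prod_i(1-q^{\nu_i})^{-1}\langle p_\nu,\cdot\,\rangle.
\]
As $\omega p_\nu=(-1)^{|\nu|-\ell(\nu)}p_\nu$, this coefficient equals $(-1)^{\deg\cT}\langle F_\cT,\omega P_{\rho/\kappa}\rangle$. Now \eqref{eq:kernel2} follows from \eqref{eq:RQ}.
\end{proof}

\begin{proof}[Proof of the main theorem]
Suppose first that $m=|\lambda|$ and $n=|\lambda|+|\mu|$. The partitions in \eqref{eq:shape} have exactly $r$ parts. The multiplicities of the entries of $\kappa$ are the numbers $\lambda_j-\lambda_{j+1}$. Also,
\[
\eta(\rho)=N\tbinom r2+\eta(\mu'),\qquad
\eta(\kappa)+\sum_{i<j}(\kappa_i-\kappa_j)=\sum_i(r-i)\kappa_i=N\tbinom r2-\eta(\lambda').
\]
Therefore Lemma~\ref{lem:bij}, \eqref{eq:aut} and \eqref{eq:kernel2} give
\[
\tau^T_{|\lambda|}(\lambda,\mu)=\frac{(-1)^{n-r}q^{\eta(\lambda')+\eta(\mu')-\binom r2}}{\prod_j(q;q)_{\lambda_j-\lambda_{j+1}}}\,\langle F_T,\,\omega P_{\rho/\kappa}\rangle.
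\]
Since $\eta(\lambda')=\sum_j\binom{\lambda_j}2$, and likewise for $\mu$, this is \eqref{eq:main}.

In general, $Y=\bigcap_jW_j$ and $Z=\bigcup_jW_j$ are invariant subspaces of dimensions $m-|\lambda|$ and $m+|\mu|$. The subspace $W/Y$ of $Z/Y$ has the same two-sided profile as $W$, and this construction is reversible. Hence
\[
\tau^T_m(\lambda,\mu)=\sum_{Y\subset Z}\tau^{T|(Z/Y)}_{|\lambda|}(\lambda,\mu),
\]
summed over all invariant pairs with these dimensions. By \eqref{eq:coprod}, for any symmetric function $H$ of degree $|\lambda|+|\mu|$,
\begin{equation}\label{eq:hh}
\sum_{Y\subset Z}\langle F_{T|(Z/Y)},H\rangle=\langle F_T,\;h_{m-|\lambda|}\,H\,h_{n-m-|\mu|}\rangle.
\end{equation}
Taking $H=\omega P_{\rho/\kappa}$ completes the proof.
\end{proof}

Ram's formula \eqref{eq:Ram} corresponds to the case $\kappa=(0^r)$ of Theorem~\ref{thm:kernel}. Indeed, if $|\nu|=n$ and $\nu_1=r$, the surjections $\cO^r\to\cT$ with kernel isomorphic to $\cE_{\nu'}$ are the ordered bases of the subspaces with one-sided profile $\nu$. Dividing \eqref{eq:kernel2} by $|GL_r(\Fq)|$ gives $\epsilon_\nu\langle F_T,\omega P_{\nu'}\rangle$.

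\section{Restrictions of a Partial Map}\label{sec:partial}
We need one more product. The dual of a sheaf $\cE$ is denoted by $\cE^\vee$.
\begin{lemma}\label{lem:torsion}
If $\cT$ is a torsion sheaf and $\cE$ is a bundle, then
\[
\cT*\cE^\vee=\frac1{|\Hom(\cE,\cT)|}\sum_{f:\cE\to\cT}(\ker f)^\vee\oplus\coker f.
\]
\end{lemma}
\begin{proof}
Dualizing an extension $0\to\cE^\vee\to\cX\to\cT\to0$ gives an exact sequence
\[
0\to\cX^\vee\to\cE\xrightarrow{f}\mathcal Ext^1(\cT,\cO)\to\mathcal Ext^1(\cX,\cO)\to0.
\]
The assignment of $f$ to the extension is the standard bijection $\Ext^1(\cT,\cE^\vee)\to\Hom(\cE,\mathcal Ext^1(\cT,\cO))$. For any sheaf $\cX$, the sheaf $\mathcal Ext^1(\cX,\cO)$ is isomorphic to the torsion part of $\cX$, and $\cX^{\vee\vee}$ to its locally free part. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Define a sheaf $\cF_T$ by the exact sequence
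\begin{equation}\label{eq:res}
0\to W\otimes\cO(-1)\xrightarrow{\,t-T\,}V\otimes\cO\to\cF_T\to0.
\end{equation}
By the classification of partial maps, $T$ is the direct sum of $T_0$ and the maps
\[
t:\Fq[t]_{<\lambda'_i-1}\to\Fq[t]_{<\lambda'_i}\qquad(1\leq i\leq\lambda_1).
\]
The $i$th of these contributes $\cO(\lambda'_i-1)$ to $\cF_T$. Thus $\cF_T(1)\cong\cE_{\lambda'}^\vee\oplus\cT$, where $\cT$ is the sheaf of $T_0$. Let $\cS$ be the sheaf of $S$. We must count the subspaces $U$ of codimension $k$ in $W$ such that $\cF_{T|U}(1)\cong\cE_{\mu'}^\vee\oplus\cS$.

The sheaf $\cO(-1)$ has no cohomology. Hence pushing out \eqref{eq:res} gives a bijection
\[
\Hom(W,\Fq^k)\to\Ext^1(\cF_T,\cO(-1)^k).
\]
The extension attached to $\phi$ has as middle term the cokernel of
\[
(t-T,-\phi):W\otimes\cO(-1)\to(V\otimes\cO)\oplus\cO(-1)^k,
\]
which is $\cF_{T|\ker\phi}\oplus\cO(-1)^{k-\rk\phi}$. Since $\cE_{\mu'}^\vee$ has no summand $\cO$, only surjective $\phi$ can give the sheaf we want. So the required number is
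\begin{equation}\label{eq:count}
\frac{q^{k(n-\lambda_1)}}{|GL_k(\Fq)|}\cdot\Bigl(\text{the coefficient of }\cE_{\mu'}^\vee\oplus\cS\text{ in }\cE_{\lambda'}^\vee*\cT*\cO^k\Bigr).
\end{equation}

Duality reverses products of bundles. By Lemma~\ref{lem:torsion}, the coefficient in \eqref{eq:count} is therefore
\[
q^{-k(n-|\lambda|)}\sum_\alpha n_\alpha\,\pi^{\cE_{\mu'}}_{\cE_\alpha,\cE_{\lambda'}},
\]
where $n_\alpha$ counts the maps $\cO^k\to\cT$ with kernel isomorphic to $\cE_\alpha$ and cokernel isomorphic to $\cS$. Here $|\alpha|=|\mu|-|\lambda|$. Summing \eqref{eq:kernel2} over the possible images gives
\[
n_\alpha=(-1)^{|\alpha|}q^{\eta(\alpha)}\frac{(q;q)_k}{(q;q)_{k-\ell(\alpha)}}\langle F_{T_0/S},\,\omega P_\alpha\rangle,
\]
while \eqref{eq:bundles} gives
\[
\pi^{\cE_{\mu'}}_{\cE_\alpha,\cE_{\lambda'}}=q^{\eta(\mu')-\eta(\alpha)-k|\lambda|-\eta(\lambda')}\,c^{\mu'}_{(\alpha,\lambda')}.
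\]
Substituting in \eqref{eq:count} yields the sum in \eqref{eq:partial}, multiplied by
\[
(-1)^{|\mu|-|\lambda|-k}\,q^{\eta(\mu')-\eta(\lambda')-k\lambda_1-\binom k2}.
\]
This factor is $\epsilon_\mu/\epsilon_\lambda$, because $\binom{\mu_1}2-\binom{\lambda_1}2=k\lambda_1+\binom k2$.
\end{proof}

For example, take $\lambda=(2,2,2)$ and $\mu=(4,2)$, with no operator parts. Straightening gives $c^{(2,2,1,1)}_{(0,0,3,3)}=(q;q)_2\,q^3(q^2+q+2)$. So $T$ has $q^4+q^3+2q^2$ anti-invariant planes. In particular, the answer need not be a product of $q$-binomial coefficients and a power of $q$.

\section{Arbitrary Pencils}\label{sec:pencils}
A \emph{pencil} $M$ is a pair of linear maps $A,B:U\to V$. A subpencil is a pair of subspaces $U'\subset U$, $V'\subset V$ with $AU'+BU'\subset V'$. Pencils form a hereditary abelian category, so $g^M_{N,L}$, $\pi^M_{N,L}$ and $*$ are defined for them, and \eqref{eq:riedtmann} holds. Thus finding the number $g^M_{N,L}$ of subpencils amounts to finding $\pi^M_{N,L}$.

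Sending $M$ to the complex $tA-B:U\otimes\cO(-1)\to V\otimes\cO$, in degrees $-1$ and $0$, extends to an equivalence of bounded derived categories \cite{Be}. This complex is isomorphic to
\[
\cP_M\oplus\cT_M\oplus\cI_M[1],
\]
where $\cI_M$ is its kernel, and $\cP_M$ and $\cT_M$ are the locally free and torsion parts of its cokernel. This triple is the Kronecker form of $M$. The two bundles record the minimal indices, and $\cT_M$ records the elementary divisors.

For a bundle $\cE$ and a sheaf $\cF$, let $D(\cE,\cF;\cK,\cC)$ be the probability that a random map $\cE\to\cF$ has kernel isomorphic to $\cK$ and cokernel isomorphic to $\cC$. In the following, sums run over isomorphism classes, with $\cS$ torsion and $\cE',\cF'$ locally free.

\begin{lemma}\label{lem:D}
If $\cF$ is torsion, then
\[
D(\cE,\cF;\cK,\cC)=\frac1{|\Hom(\cE,\cF)|}\sum_\cS g^\cF_{\cC,\cS}\;s_\cS(\cE,\cK).
\]
If $\cF$ and $\cP$ are bundles and $\cT$ is torsion, then
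\[
D(\cE,\cF;\cK,\cP\oplus\cT)=\frac1{|\Hom(\cE,\cF)|}\sum_{\cE',\cF'}g^\cE_{\cE',\cK}\;g^\cF_{\cP,\cF'}\;\frac{|\Aut\cE'|}{|\Aut\cT|}\;s_\cT(\cF',\cE').
\]
\end{lemma}
\begin{proof}
The first formula sorts maps by their image. For the second, choose in turn the kernel, with quotient $\cE'$; the saturation $\cF'$ of the image, with quotient $\cP$; the image, in $s_\cT(\cF',\cE')/|\Aut\cT|$ ways; and an isomorphism from $\cE'$ to the image.
\end{proof}

\begin{theorem}\label{thm:pencils}
For all pencils $L$, $M$ and $N$,
\begin{multline*}
\pi^M_{N,L}=\sum D(\cI_N,\cP_L;\cI_0,\cP_0\oplus\cT_0)\;D(\cP_0^\vee,\cT_N;\cP_1^\vee,\cT_1)\;D(\cI_0,\cT_L;\cI_2,\cT_2)\\
\times\pi^{\cP_M}_{\cP_N,\cP_1}\;\pi^{\cT_M}_{\cT_1,\cT_0,\cT_2}\;\pi^{\cI_M}_{\cI_2,\cI_L}.
\end{multline*}
The sum runs over bundles $\cP_0,\cP_1,\cI_0,\cI_2$ and torsion sheaves $\cT_0,\cT_1,\cT_2$, and has finitely many nonzero terms. The symbol $\pi^{\cT_M}_{\cT_1,\cT_0,\cT_2}$ is the coefficient of $\cT_M$ in $\cT_1*\cT_0*\cT_2$.
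\end{theorem}
\begin{proof}
We compute extensions of pencils in the derived category of sheaves. There $\Ext^1(\cP,\cT)$, $\Ext^1(\cP,\cI[1])$ and $\Ext^1(\cT,\cI[1])$ vanish for bundles $\cP,\cI$ and torsion $\cT$. So each pencil is the $*$-product of its three summands, and
\[
N*L=\cP_N*\cT_N*\bigl(\cI_N[1]*\cP_L\bigr)*\cT_L*\cI_L[1].
\]
An extension of $\cI[1]$ by a sheaf $\cF$ is a map $f:\cI\to\cF$. Its middle term is the cone $\coker f\oplus(\ker f)[1]$. Hence the bracket expands into terms $\cP_0*\cT_0*\cI_0[1]$, weighted by the first factor $D$.

By Lemma~\ref{lem:torsion}, $\cT_N*\cP_0$ expands into terms $\cP_1*\cT_1$, weighted by the second factor. By the description of cones, $\cI_0[1]*\cT_L$ expands into terms $\cT_2*\cI_2[1]$, weighted by the third. We are left with
\[
(\cP_N*\cP_1)*(\cT_1*\cT_0*\cT_2)*(\cI_2*\cI_L)[1],
\]
in which the coefficient of $M$ is the product of the last three factors.
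\end{proof}

Every factor is now explicit. After a twist, the numbers $s$ are given by \eqref{eq:kernel2}, and the numbers $\pi$ and $g$ for bundles by \eqref{eq:bundles} and \eqref{eq:riedtmann}. For torsion sheaves, the numbers $g$ are products of classical Hall polynomials, and the orders of the automorphism groups are known \cite[II]{Mac}.

No polynomial formula of this kind can hold for three maps. If $A,B,C$ are $3\times3$ matrices, the lines $W$ with $\dim(AW+BW+CW)<3$ are the points of the plane cubic $\det(Av,Bv,Cv)=0$, which may be an elliptic curve.

\section{Triangulable and Diagonal Operators}\label{sec:triang}
Because of the signs in \eqref{eq:main}, it does not show at once when a profile occurs. The terms of \eqref{eq:kernelsum} are nonnegative, and are better suited to this question. Let $d_1\geq\dots\geq d_r$ be the row lengths $\lambda'_{r+1-i}+\mu'_i$ of $\rho/\kappa$, sorted. Let $\nu_1\geq\nu_2\geq\cdots$ be the degrees of the invariant factors of $T$.

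\begin{theorem}\label{thm:exist}
Suppose that $\lambda_1=\mu_1=r$ and $|\lambda|\leq m\leq n-|\mu|$. If $\tau^T_m(\lambda,\mu)>0$, then
\begin{equation}\label{eq:dom}
d_1+\dots+d_k\leq\nu_1+\dots+\nu_k\qquad(1\leq k\leq r).
\end{equation}
If $T$ is triangulable, the converse also holds.
\end{theorem}
When $\lambda$ has one part, this is a form of Rosenbrock's theorem \cite{Ro}; compare \cite{KN}. Related existence results for extensions appear in \cite{AM,Sz2}.

\begin{proof}
Extending the field changes neither $\nu$ nor the profile of a subspace. So we may assume throughout that $T$ is triangulable. Suppose first that $|\lambda|+|\mu|=n$. Then \eqref{eq:dom} says that $\nu$ dominates $d$.

\emph{Necessity.} By Lemma~\ref{lem:bij} there is an exact sequence $0\to\cE_\rho\to\cE_\kappa\to\cT\to0$. Let $1\leq j\leq\nu_1$. The columns of $\nu$ are the columns of the Jordan types of $T$ at its various eigenvalues. Selecting the $j$ longest gives a polynomial $\varphi$ of degree $j$ with $\deg(\cT/\varphi\cT)=\sum_i\min(\nu_i,j)$.

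The kernel $\cE_\delta$ of $\cE_\kappa\to\cT/\varphi\cT$ contains copies of $\cE_\rho$ and of $\cE_\kappa(-j)$. An injection $\cE_\gamma\to\cE_\delta$ of bundles of rank $r$ forces $\delta_i\leq\gamma_i$ for all $i$. Indeed, the last $r-i+1$ summands of $\cE_\gamma$ must map into the sum of those $\cL_{\delta_l}$ with $\delta_l\leq\gamma_i$. Hence $\delta_i\leq\min(\rho_i,\kappa_i+j)$, and
\[
\sum_i\min(\nu_i,j)=|\delta|-|\kappa|\leq\sum_i\min(d_i,j).
\]
So $d'$ dominates $\nu'$, as required.

\emph{Sufficiency.} In \eqref{eq:kernelsum}, the term $\beta=\rho-\kappa$ is a multiple of $\cE_\rho$. By Lemma~\ref{lem:gen} and the symmetry of $G_\cT$, it is enough to find an invariant flag with cyclic quotients of dimensions $d_1,\dotsc,d_r$. Since $\nu$ dominates $d$, there is a semistandard tableau of shape $\nu$ and content $d$. So it suffices to show the following: if $\nu/\nu^-$ is a horizontal strip, then $V$ has a submodule with cyclic quotient whose invariant factors have degrees $\nu^-$.

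Let $v_1,v_2,\dotsc$ generate cyclic summands of $V$ with annihilators $\varphi_1,\varphi_2,\dotsc$, the invariant factors of $T$. Take $v_i=0$ and $\varphi_i=1$ for $i>\ell(\nu)$. As these polynomials split, there are $\psi_i$ of degree $\nu_i^-$ with $\varphi_{i+1}\mid\psi_i\mid\varphi_i$. Let $V'$ be generated by the elements $(\varphi_i/\psi_i)v_i+v_{i+1}$. Then $V'$ is a quotient of $\bigoplus_i\Fq[t]/(\psi_i)$. Also $V/V'$ is generated by $v_1$, and is killed by $\prod_i\varphi_i/\psi_i$. The two resulting upper bounds on dimension add up to $n$, so both are attained, and $V'$ is the desired submodule.

Now let $|\lambda|+|\mu|\leq n$. Necessity follows from the case already treated, since the invariant factors of a subquotient divide the corresponding ones of $T$. For sufficiency, take the first few cyclic summands of $V$ together with a submodule of the next, to obtain an invariant subspace $Z$ of dimension $|d|$. The degrees of its invariant factors dominate $d$, so $\tau^{T|Z}_{|\lambda|}(\lambda,\mu)>0$. The factors on the right of \eqref{eq:hh} commute. Therefore $\tau^T_m(\lambda,\mu)$ is also the sum of $\tau^{T|Z}_{|\lambda|}(\lambda,\mu)$ over invariant pairs $Z\subset Z'$ with $\dim Z=|d|$ and $\dim Z'/Z=m-|\lambda|$. Triangulability provides such a $Z'$ for our $Z$.
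\end{proof}

The converse can fail without triangulability. Let $n=8$, $m=4$ and $\lambda=\mu=(2,1,1)$. Let $T$ have invariant factors $\varphi\psi$ and $\psi$, where $\psi$ is a cubic and $\varphi$ is an irreducible quadratic. Then $d=(4,4)$ and $\nu=(5,3)$ satisfy \eqref{eq:dom}. A subspace with this profile would give an inclusion $\cO(-4)\oplus\cO(-2)\to\cO(2)\oplus\cO$ whose matrix has Smith form $\operatorname{diag}(\psi,\varphi\psi)$. Its entries are multiples of $\psi$, of degrees at most $6,4,4,2$. The last entry must vanish, and then $\varphi$ is a product of two linear factors, which is a contradiction.

For a diagonal operator with distinct eigenvalues, the main theorem becomes a sum over standard tableaux. View a standard tableau of shape $\rho/\kappa$ as a chain of partitions from $\kappa$ to $\rho$, each step increasing one part by $1$. Give a step the weight $[p]_q=1+q+\dots+q^{p-1}$ if the part being increased has multiplicity $p$. Let $a_{\rho/\kappa}(q)$ be the sum, over all such chains, of the product of the weights.

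\begin{corollary}
If $T$ has $n$ distinct eigenvalues in $\Fq$, $\lambda_1=\mu_1=r$ and $|\lambda|+|\mu|=n$, then
\[
\tau^T_{|\lambda|}(\lambda,\mu)=(q-1)^{n-r}\,q^{\eta(\lambda')+\eta(\mu')-\binom r2}\,\frac{a_{\rho/\kappa}(q)}{\prod_j[\lambda_j-\lambda_{j+1}]_q!}.
\]
\end{corollary}
\begin{proof}
Here $G_\cT=(q-1)^n(x_1+\dots+x_r)^n$. The product $(x_1+\dots+x_r)R_\gamma$ is the sum of the $r$ polynomials obtained by increasing one entry of $\gamma$. Since $R_{(a,a+1)}=qR_{(a+1,a)}$, a block of $p$ equal entries contributes a single term with coefficient $[p]_q$. So $[R_\rho](G_\cT R_\kappa)=(q-1)^na_{\rho/\kappa}(q)$. Now use Lemma~\ref{lem:bij}, \eqref{eq:aut} and \eqref{eq:kernel1} as in the proof of the main theorem.
\end{proof}

When $\lambda=\mu=(r)$, each part is increased twice. The first increases contribute $[r]_q!$, which cancels the denominator. What remains is a sum over Dyck paths in which a down step from height $p$ has weight $[p]_q$. This is Touchard's polynomial, and we recover its finite-field interpretation from \cite[Section~5]{PR}.

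\end{document}
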